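# Phonon-induced reversal of Thouless pumping in the quantum Rice-Mele-Holstein model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slowly driven insulator pumps an integer charge per cycle while its gap remains open. Semiclassical simulations of the Rice-Mele-Holstein model indicate that optical phonons destroy this quantization when they are resonant with the drive. We treat the problem with fully quantum phonons in the adiabatic, weak-coupling regime, with error bounds that are uniform in the system size. We determine the resonance region exactly: it is $\sigma_-\gamma^2\omega<\omega^2-\Omega^2<\sigma_+\gamma^2\omega$, where $\omega$ and $\Omega$ are the phonon and pump frequencies, $\gamma$ is the coupling, and $\sigma_\pm$ are explicit. Inside this region, forward pumping lasts for a time $\tau_*/\gamma^2$, with $\tau_*$ given by a planar Hamiltonian flow. If the drive is slow enough compared with the coupling, then for all but a small fraction of couplings the pump reverses and remains quantized. At exact resonance the pumped charge is a triangular wave. Outside the region, forward pumping survives for any fixed multiple of $1/\gamma^2$.

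## I. Introduction

The charge moved through a one-dimensional insulator by a slow cyclic drive is a Chern number [1]. It is unchanged by disorder and interactions that leave the gap open [2], and it has been measured with ultracold atoms [3]. Corrections arise from a finite driving rate [4] and from dissipation [5].

A dynamical environment raises a further question, because the electrons act back on it. Back-action can sustain pumping in a cavity [6]. It can also stop an autonomous pump driven by a central spin, as shown by exact diagonalization and mean-field arguments [7]. Heating through gapless spin excitations has been analyzed for Mott pumps [8].

The closest earlier work is that of Mondal, Bertok and Heidrich-Meisner [9], who introduced the Rice-Mele-Holstein model. They simulated fifty cycles with classical phonon trajectories. They observed a breakdown at weak coupling on resonance, non-quantized negative pumping, and re-entrant quantization away from resonance. They explained these effects through an effective pumping path, an idea that we adopt. Their work leaves open the case of quantum phonons, and it gives no law for the lifetime or for the boundary of the stable region. We know of no later work that settles these points.

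In this work we prove the following for quantum phonons and arbitrarily long chains.

(i) The weak-coupling stability diagram near resonance has two explicit boundaries, Eq. (19).

(ii) Between them, the effective path reaches the gap-closing point at a time proportional to $\gamma^{-2}$, with a known coefficient. Pumping is quantized until then.

(iii) For sufficiently slow driving, the subsequent negative pumping is itself quantized, and the pumped charge follows Eq. (20). The mean transport is lost because the direction alternates.

Our tools are adapted from known ones. We use the local dressing transformations of the many-body adiabatic theorem [10], built on quasi-adiabatic filters [11], together with a boson cutoff [12], a flux twist [2] and classical averaging [13]. The separation of slow phonons from fast electrons is that of Born-Oppenheimer theory [14]. Here it must hold for a growing number of cycles and through near-closings of the gap.

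Section II defines the model and reduces its quantum dynamics to one oscillator equation. Sections III and IV treat the resonant and non-resonant cases. Section V presents the stability diagram, and Sec. VI concludes.

## II. Model and Method

### A. The Rice-Mele model

We set $\hbar=J=1$ and consider spinless fermions on a ring with an even number $L$ of sites,

$$
H_{RM}(\delta,m)=-\sum_j\big(1+(-1)^j\delta\big)\big(c_j^\dagger c_{j+1}+{\rm h.c.}\big)+m\sum_j(-1)^jn_j . \tag{1}
$$

The bands are $\pm E$, with $E^2=m^2+4\cos^2k+4\delta^2\sin^2k$. For $|\delta|\le1$ the smallest value of $E$ is $(m^2+4\delta^2)^{1/2}$. Let

$$
W(\delta,m)=\langle E\rangle_k \tag{2}
$$

be the average over $k$. At half filling, the infinite chain has energy $-W/2$ per site and density $\nu_j=\frac12-\frac12(-1)^jW_m$, where subscripts on $W$ denote derivatives. Direct differentiation gives

$$
|W_m|\le1,\qquad 0<W_{mm}\le\langle 1/E\rangle_k\le C\big(1+\big|\ln|\delta|\big|\big). \tag{3}
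$$

Take a path $(\delta(s),m(s))$ that starts at $s=-1$ and avoids the origin. The adiabatic charge through a chosen bond is [1,15]

$$
\mathcal P(s)=\frac1{2\pi i}\int_{-1}^s ds'\int_{\rm BZ}dk\;{\rm tr}\,P_k[\partial_kP_k,\partial_{s'}P_k]. \tag{4}
$$

Here $P_k$ is the lower-band projector for unit cells ending at that bond.

We use three standard properties. First, $\mathcal P$ is invariant under deformations of the path that fix its ends and avoid the origin. Second, it equals the winding number if the path begins and ends on the ray $m=0$, $\delta>0$. Third, it always differs from the winding angle divided by $2\pi$ by a bounded amount. The last property holds because, in each half-plane $\pm m>0$, the Zak phase is half the solid angle subtended by a circle.

### B. The Rice-Mele-Holstein model

Let $s=\Omega t$. Fix a smooth ramp $0\le\chi\le1$ with $\chi=0$ for $s\le-1$ and $\chi=1$ for $s\ge0$. The drive is

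$$
\delta=A\cos(s\chi(s)),\qquad m_0=-a\sin(s\chi(s)),\qquad 0<A\le1,\quad a>0. \tag{5}
$$

For $s\ge0$ this is the protocol of Ref. [9], where $A=3/4$ and $a=3/2$. With $N_j=b_j^\dagger b_j$, the Hamiltonian is

$$
H=H_{RM}(\delta,m_0)+\omega\sum_jN_j-\gamma\chi\sum_j(b_j+b_j^\dagger)n_j . \tag{6}
$$

At $s=-1$ the electrons are in their half-filled ground state and the phonons are in their vacuum. Unlike Ref. [9], we ramp the coupling smoothly.

Give the hopping on the chosen bond a phase $e^{\pm i\theta}$. The pumped charge is

$$
Q(s)=\frac1\Omega\int_{-1}^s\langle\partial_\theta H\rangle_{\theta=0}\,ds' . \tag{7}
$$

Orientations are chosen so that the uncoupled pump transports $+1$ per cycle.

### C. Effective pumping path

The quantum version of the effective path of Ref. [9] is $(\delta,m_q)$, where

$$
m_q=m_0-\frac{\gamma\chi}{L}\sum_j(-1)^j\langle b_j+b_j^\dagger\rangle .
$$

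Put $\kappa=\omega/\Omega$ and $\Lambda=\gamma^2/\omega$, and let primes denote $s$ derivatives. We compare $m_q$ with $m=m_0+\chi w$, where

$$
w''+\kappa^2w=\kappa^2\Lambda\chi\,W_m(\delta,m),\qquad w(-1)=w'(-1)=0. \tag{8}
$$

By Eq. (3), the Lipschitz constant of the force is locally integrable in $s$. Equation (8) therefore has a unique global solution. From now on, $\mathcal P$ refers to the path $(\delta,m)$.

**Proposition 1.** *Fix $K\ge1$, $\tau_f>0$ and a compact range of $\kappa>0$. There are $\eta,\Omega_0,C>0$ with the following property. Let $\Omega\le\Omega_0$, $0<\Lambda\le1$ and $0\le s_f\le\min(\tau_f/\Lambda,\Omega^{-K})$. Suppose that $m^2+4\delta^2\ge\Omega^{2\eta}$ on $[-1,s_f]$. Then, for every even $L\ge1/\Omega$ and all $s\le s_f$,*

$$
|Q(s)-\mathcal P(s)|+|m_q(s)-m(s)|\le C\,\Omega^{1/4}. \tag{9}
$$

We say that the pump is *quantized up to $s_f$* when Eq. (9) holds. Whenever the path returns to its initial ray, the total charge is then within $C\Omega^{1/4}$ of the winding number. This error does not grow with the number of cycles.

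### D. Dressed-state method

We now prove Proposition 1. Put $g=\Omega^\eta$ and $r=\Omega^{1/3}$. A quantity is *negligible* if it is $O(\Omega^B)$ for a sufficiently large $B=B(K)$.

The proof uses finitely many expansion orders, moments and derivatives, whose number is fixed by $K$. Constants that depend on the gap are written $C_g$. They obey $C_g\le Cg^{-c}$ with $c=c(K)$. We choose $\eta$ last, so that $g^{-c}\le\Omega^{-1/12}$.

**Step 1: system size.** All unbounded terms in Eq. (6) are on-site, and the hopping is bounded and even in the fermions. The Lieb-Robinson bound therefore applies in the interaction picture of the on-site terms [16]. It states that a bond current or density, evolved for a time $t$, differs in norm by at most $Ce^{C|t|-\ell}$ from its evolution on the surrounding interval of radius $\ell$.

Take $\ell=\lceil\Omega^{-K-2}\rceil$ and $L_0=2\ell^2$. On this interval, the initial correlation matrices for the rings $L>L_0$ and $L_0$ differ by $O(e^{-c\ell^2})$, since they are Riemann sums of the same analytic periodic functions. By Wick's theorem, the reduced states differ in trace norm by $O(e^{C\ell\ln\ell-c\ell^2})$.

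Currents and densities on the two rings thus agree up to negligible errors. We may assume $1/\Omega\le L\le L_0$.

**Step 2: displacement and cutoff.** Evaluate $\nu_j$ on the path $(\delta,m)$, and solve $i\Omega\beta_j'=\omega\beta_j-\gamma\chi\nu_j$ with $\beta_j(-1)=0$. Then $y_j=\gamma(\beta_j+\beta_j^*)$ satisfies

$$
y_j''+\kappa^2y_j=2\kappa^2\Lambda\chi\nu_j ,
$$

so its staggered part is $-(-1)^jw$.

Displace $b_j$ by $\beta_j$ and pass to the interaction picture of $\omega\sum_jN_j$. Drop scalars and the uniform potential, which only produce a phase. Electronic observables are unchanged, and the state obeys

$$
i\Omega\psi'=(H_0+V)\psi,\qquad H_0=H_{RM}(\delta,m),\qquad V=-\chi\sum_jq_j(n_j-\nu_j). \tag{10}
$$

Here $q_j=z_je^{-i\kappa s}+z_j^\dagger e^{i\kappa s}$ and $z_j=\gamma b_j$. Equations (3) and (8) give $w,w'=O(1)$. Differentiating Eq. (8) bounds the higher derivatives by $C_g$.

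Restrict each oscillator to $N_j\le M=\lfloor r^2/\gamma^2\rfloor$. Then $\|z_j\|\le r$. Since $\gamma^2=\kappa\Lambda\Omega\le C\Omega$, we also have $\gamma^2M\ge r^2/2$. Let $\psi_M$ solve Eq. (10) with this cutoff, which will be removed in Step 5.

**Step 3: local interactions.** We keep the twist $\theta$ in $H_0$ and in everything constructed from it. The operator $V$ does not depend on $\theta$.

A *term* is a product $T=T_eT_p$. The factor $T_e$ is a charge-neutral fermion monomial of bounded degree, possibly the identity. The factor $T_p$ is a word in the letters $z_j,z_j^\dagger$. Let $X_T$ be the set of sites in $T$, and let $X_T^+$ also include the twisted bond.

An *interaction of type $(l,d)$* is a sum $\Omega^l\sum_Ta_TT$ with words of length $d$. For each $i$ and $N$, its coefficients satisfy, at $\theta=0$,

$$
\sup_j\sum_{T:\,j\in X_T}(1+{\rm diam}X_T)^N|\partial_s^ia_T|+\sum_T(1+{\rm diam}X_T^+)^N|\partial_\theta\partial_s^ia_T|\le C_g . \tag{11}
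$$

Its *order* is $l+d$, and its norm is at most $C_gLr^{l+d}$. Its $\theta$ derivative and its commutator with $n_j$ have norm at most $C_gr^{l+d}$. Terms on disjoint sites commute. Hence the commutator of two interactions is an interaction, and the types add.

Let $h$ be the one-particle matrix of $H_0$. The Dyson series shows that $e^{-iht}$ satisfies the one-particle version of Eq. (11), with an additional power of $1+|t|$. The Fermi projector $P$ is a smooth function of $h$ varying on the scale $g$. It therefore satisfies the same bounds by Fourier transformation.

The second quantization $\mathcal K$ of $i[P',P]$ is thus an interaction of type $(0,0)$. It generates parallel transport, so the Fermi sea can be chosen to obey $i|0\rangle'=\mathcal K|0\rangle$. We write $E_0$ for its energy and $\langle\cdot\rangle_0$ for its expectation values.

Choose a real, even Schwartz function $f(t)=gf_1(gt)$ whose Fourier transform equals one at zero and vanishes outside $(-g,g)$. Let $\tilde f$ be odd, with $\tilde f(t)=\int_t^\infty f$ for $t>0$. Define

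$$
\mathcal F(O)=\int f(t)\,e^{iH_0t}Oe^{-iH_0t}dt,\qquad \mathcal I(O)=\int\tilde f(t)\,e^{iH_0t}Oe^{-iH_0t}dt. \tag{12}
$$

Both maps leave words and fermion degrees unchanged. By the bounds on $e^{-iht}$, they preserve each type. Integration by parts gives

$$
i[H_0,\mathcal I(O)]=\mathcal F(O)-O .
$$

Because of the gap, $|0\rangle$ is an eigenvector of $\mathcal F(T_e)$ and of its adjoint. The eigenvalue of $\mathcal F(T_e)$ is $\langle T_e\rangle_0$.

**Step 4: dressing.** Let $U=e^{iS}$ with $S=S_1+\dots+S_n$, where $S_i$ is self-adjoint and of order $i$. Expand

$$
\tilde H=U^\dagger(H_0+V)U-i\Omega U^\dagger U'
$$

in nested commutators. The part of $\tilde H-H_0-\Omega\mathcal K$ of order $i$ is $i[H_0,S_i]+O_i$. Here $O_1=V-\Omega\mathcal K$, and $O_i$ depends only on $S_1,\dots,S_{i-1}$. Choosing $S_i=\mathcal I(O_i)$ gives

$$
\tilde H=H_0+\Omega\mathcal K+D+\mathcal R,\qquad D=\sum_{i\le n}\mathcal F(O_i). \tag{13}
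$$

The Taylor remainder consists of unitarily conjugated interactions of order above $n$. Therefore $\|\mathcal R\|+\|\partial_\theta\mathcal R\|\le C_gLr^{n+1}$, which is negligible for large $n$. All $O_i$ vanish for $s\le-1$, so $U(-1)=1$.

Without $\mathcal R$, Eq. (13) has the exact solution $|0\rangle\otimes\xi$, where

$$
i\Omega\xi'=(E_0+D_p)\xi,\qquad D_p=\sum_i\langle O_i\rangle_0,
$$

and $\xi(-1)$ is the phonon vacuum. By Duhamel's formula, $\psi_M-U(|0\rangle\otimes\xi)$ is negligible in norm.

**Step 5: phonon occupations.** Put $\rho_j=\Omega+\gamma^2N_j$ and $\mathcal M_p=\sum_j\rho_j^p$. Consider a sum $O$ of terms. Let $a_1$ bound the sum of the absolute coefficients of one-letter words at any site. Let $a_2$ bound the corresponding sum over words of length $d\ge2$ containing that site, each weighted by $r^{d-2}$. We claim that, in any state,

$$
|\langle[O,\mathcal M_p]\rangle|\le C\gamma^2\big(a_1\Omega^{-1/2}+a_2\big)\langle\mathcal M_p\rangle , \tag{14}
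$$

where $C$ is independent of the gap.

To see this, note that a word maps each occupation state to a multiple of one other occupation state. It changes $\rho_j$ by at most $d\gamma^2$, and hence by at most a bounded factor. Let $\rho_*$ be the largest $\rho_j$ on its sites. Then $\mathcal M_p$ changes by at most $C\gamma^2\rho_*^{p-1}$.

The amplitude of the word is at most $C\rho_*^{1/2}\le C\Omega^{-1/2}\rho_*$ for $d=1$. It is at most $Cr^{d-2}\rho_*$ for $d\ge2$. The Cauchy-Schwarz inequality and a sum over words give Eq. (14).

We apply this to $D_p$. Its part of type $(0,1)$ has coefficients of size $|\langle n_j\rangle_0-\nu_j|\le C_g/L$, a Riemann-sum error. All other one-letter words carry a factor $\Omega$. Thus $a_1\le C_g\Omega$.

The part of $O_2$ of type $(0,2)$ is $-\frac i2[\mathcal I(V),V+\mathcal F(V)]$. The $q_j$ commute with one another, so its expectation is the ordinary second-order energy shift $-\chi^2\sum_{jk}G_{jk}q_jq_k$, with

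$$
G_{jk}=\int_0^\infty(Pe^{th})_{kj}\big((1-P)e^{-th}\big)_{jk}\,dt .
$$

The Cauchy-Schwarz inequality and Eq. (3) give

$$
\sum_k|G_{jk}|\le\frac12\int_0^\infty(e^{-2t|h|})_{jj}\,dt=\frac14\big(|h|^{-1}\big)_{jj}\le C\big(1+\big|\ln|\delta|\big|\big)+\frac{C_g}L . \tag{15}
$$

The remaining types contribute at most $C_gr$ to $a_2$. Equation (14) now yields

$$
\frac{d}{ds}\langle\mathcal M_p\rangle_\xi\le C\Lambda\big(1+\big|\ln|\delta|\big|\big)\langle\mathcal M_p\rangle_\xi .
$$

The logarithm is integrable over each cycle, and $\Lambda s_f\le\tau_f$. Hence $\langle\mathcal M_p\rangle_\xi\le CL\Omega^p$. In particular, the small gap does not enter the Gronwall exponent.

Applying Eq. (14) to the flow $e^{iuS}$, $0\le u\le1$, shows that $U$ changes this bound only by a constant factor. The probability that $N_j=M$ in $U(|0\rangle\otimes\xi)$ is therefore at most $CL\Omega^p/r^{2p}=CL\Omega^{p/3}$. This is negligible for large $p$.

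Finally, Duhamel's formula gives

$$
\|\psi-\psi_M\|\le\frac C\Omega\int\sum_j\|\mathbf 1_{N_j=M}\,\psi_M\|\,ds ,
$$

which is negligible for large $n$ and $p$. This removes the cutoff.

**Step 6: charge and density.** Put $\Gamma=U^\dagger\partial_\theta U$, so that $\|\Gamma\|\le\|\partial_\theta S\|\le C_gr$. Differentiating the definition of $\tilde H$ gives

$$
\partial_\theta\tilde H=U^\dagger(\partial_\theta H_0)U+[\tilde H,\Gamma]-i\Omega\Gamma' .
$$

In the state $U^\dagger\psi_M$, the last two terms have expectation $-i\Omega\,d\langle\Gamma\rangle/ds$. They contribute only a boundary term to Eq. (7). Thus

$$
Q(s)=\frac1\Omega\int_{-1}^s\big\langle\partial_\theta(H_0+\Omega\mathcal K+D)\big\rangle_{|0\rangle\otimes\xi}\,ds'+O(C_gr). \tag{16}
$$

We evaluate the three contributions in turn.

First, $\langle\partial_\theta H_0\rangle_0=0$, because $h$ is real at $\theta=0$.

Second, $\langle\partial_\theta\mathcal K\rangle_0=-i\,{\rm tr}\,P[\partial_\theta P,P']$. Spread the twist evenly over all unit cells. This gauge transformation leaves the expression unchanged, because the charge of each cell is constant. The result is a Riemann sum for $\mathcal P'$ with a smooth periodic integrand, so its error is negligible.

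Third, by the Hellmann-Feynman theorem, each term of $D$ contributes

$$
\Omega^l\,\partial_\theta\big(a_T\langle T_e\rangle_0\big)\,\langle T_p\rangle_\xi ,
$$

where $a_T$ is its coefficient in $O_i$. The whole construction is gauge covariant. Moving the twist to another bond multiplies $a_T$ and $\langle T_e\rangle_0$ by opposite phases, so their product is unchanged.

For each $T$, place the twist opposite one site of $X_T$. If ${\rm diam}X_T\ge L/8$, both $a_T$ and $\partial_\theta a_T$ are $O(C_gL^{-N})$ by Eq. (11). Otherwise the twist is far from all of $X_T$. Then $\partial_\theta a_T$ and, by Wick's theorem, $\partial_\theta\langle T_e\rangle_0$ are $O(C_gL^{-N})$. There are only polynomially many terms, so their sum is negligible for large $N$.

Equation (16) therefore gives $Q=\mathcal P+O(\Omega^{1/4})$.

Likewise, $\|[S,n_j]\|\le C_gr$ gives $\langle n_j\rangle=\nu_j+O(\Omega^{1/4})$. By Step 1, both estimates hold for every $L\ge1/\Omega$. In the original frame, $\gamma\langle b_j+b_j^\dagger\rangle$ obeys the equation for $y_j$ exactly, with $\langle n_j\rangle$ in place of $\nu_j$. Since $\Lambda s_f\le\tau_f$, it follows that $m_q-m=O(\Omega^{1/4})$. ∎

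## III. Resonance Condition

Near resonance we use the coupling and detuning parameters

$$
\varepsilon=\kappa^2\Lambda=\frac{\gamma^2\omega}{\Omega^2},\qquad \sigma=\frac{\omega^2-\Omega^2}{\gamma^2\omega}. \tag{17}
$$

We keep $\sigma$ fixed and take $\varepsilon$ small. Note that $\kappa^2=1+\sigma\varepsilon$ and $\varepsilon s=\kappa\gamma^2t$.

For $s\ge0$, Eq. (8) becomes $m''+m=\varepsilon[W_m-\sigma(m-m_0)]$. Define $Z=(X,Y)$ by

$$
m=-X\sin s+Y\cos s,\qquad m'=-X\cos s-Y\sin s .
$$

The equation of motion is then exactly

$$
Z'=\varepsilon v(s,Z),\qquad v=(-\partial_Y,\partial_X)\Big[W(A\cos s,m)-\frac\sigma2(m-m_0)^2\Big].
$$

The ramp gives $Z(0)=(a,0)+O(\varepsilon)$ and $\partial_\varepsilon Z(0)=O(1)$.

At fixed $Z$, the pumping path is an ellipse. It has the original orientation for $X>0$, passes through the origin for $X=0$, and has the opposite orientation for $X<0$. For bounded $Z$, its distance from the origin is at least $c|X|$.

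Averaging over one cycle leads to

$$
\begin{aligned}
F(X,Y)&=\frac1{2\pi}\int_0^{2\pi}W(A\cos s,\,-X\sin s+Y\cos s)\,ds,\\
\mathcal H(X,Y)&=F(X,Y)-F(a,0)-\frac\sigma4\big[(X-a)^2+Y^2\big].
\end{aligned} \tag{18}
$$

The *envelope* $\bar Z(\tau)=(\bar X,\bar Y)$ solves $d\bar Z/d\tau=\bar v(\bar Z)$, with $\bar v=(-\partial_Y,\partial_X)\mathcal H$ and $\bar Z(0)=(a,0)$. It stays on the curve $\mathcal H=0$.

**Lemma 1.** *Uniformly for $0\le\tau=\varepsilon s\le\tau_f$, as $\varepsilon\to0$,*

$$
Z(s)=\bar Z(\tau)+O(\varepsilon),\qquad \varepsilon\,\partial_\varepsilon Z(s)=\tau\,\bar v(\bar Z(\tau))+o(1).
$$

*This holds even if the path meets the origin.*

*Proof.* Equation (3) gives $|v|\le C(1+|Z|)$ and $|\nabla_Zv|\le C(1+|\ln|\cos s||)$. The second bound is integrable over a period.

Since $\bar Z(\varepsilon s)$ changes by $O(\varepsilon)$ in one period, the integral of $v(s,\bar Z)-\bar v(\bar Z)$ over that period is $O(\varepsilon)$. Subtracting the integral equations for $Z$ and $\bar Z$ and using Gronwall's inequality proves the first statement.

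The vector $u=\varepsilon\partial_\varepsilon Z$ obeys $u'=\varepsilon v+\varepsilon(\nabla_Zv)u$, with $u(0)=O(\varepsilon)$. By dominated convergence,

$$
\varepsilon\int_0^{\tau_f/\varepsilon}|\nabla_Zv(s,Z)-\nabla_Zv(s,\bar Z)|\,ds\to0 .
$$

The same argument then shows that $u$ converges to the solution of $d\bar u/d\tau=\bar v+(\nabla\bar v)\bar u$ with $\bar u(0)=0$. That solution is $\tau\bar v(\bar Z(\tau))$. ∎

### A. Breakdown of pumping

Whether the envelope reaches $X=0$ is decided by two numbers,

$$
\boxed{\ \sigma_-=-\frac{4\,[F(a,0)-F(0,0)]}{a^2},\qquad \sigma_+=\max_{Y\ge0}\frac{4\,[F(0,Y)-F(a,0)]}{a^2+Y^2}.\ } \tag{19}
$$

**Lemma 2.** *We have $\sigma_-<0<\sigma_+<\infty$. If $\sigma_-<\sigma<\sigma_+$, then $\bar X$ has a first zero $\tau_*(\sigma)>0$, and all its zeros are simple. If $\sigma<\sigma_-$ or $\sigma>\sigma_+$, then $\bar X$ stays above a positive constant for all $\tau$.*

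*Proof.* We need three properties of $F$.

(a) It is strictly convex by Eq. (3), is even in each variable, and grows linearly. This gives the first statement and shows that the set $\mathcal H=0$ is compact.

(b) The functions $\partial_XF(X,0)$ and $\partial_YF(0,Y)$ vanish at zero and are strictly concave on the positive axis. This follows from the same property of $m/\sqrt{c^2+m^2}$.

(c) In polar coordinates $(R,\varphi)$, we have $\partial_\varphi F\le0$ in the first quadrant. Indeed, $m=-R\sin(s-\varphi)$, and with $u=s-\varphi$,

$$
\partial_\varphi F=-\frac{R^2}{2\pi}\int_{-\pi/2}^{\pi/2}\langle1/E\rangle_k\,\sin2u\;du .
$$

Here $E$ is evaluated at $\delta=A\cos(u+\varphi)$ and $m=-R\sin u$. Pair $u>0$ with $-u$. Since $\cos^2(u+\varphi)\le\cos^2(u-\varphi)$, the factor $\langle1/E\rangle_k$ is at least as large at $u$ as at $-u$. This proves (c).

Suppose first that $\sigma\le0$. Then $\mathcal H$ is strictly convex and $\partial_X\mathcal H(a,0)>0$. The orbit is therefore a regular closed convex curve. The minimum of $\mathcal H$ on the line $X=0$ is

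$$
\mathcal H(0,0)=\tfrac14a^2(\sigma_--\sigma).
$$

For $\sigma<\sigma_-$ the orbit misses this line. For $\sigma_-<\sigma\le0$ it encloses the origin and crosses the line transversally.

If $\sigma>\sigma_+$, then $\mathcal H<0$ on the whole line $X=0$, and the orbit again misses it.

It remains to treat $0<\sigma<\sigma_+$. Choose $Y_1>0$ with $\mathcal H(0,Y_1)>0$. By (c),

$$
\partial_\varphi\mathcal H\le-\sigma aY/2
$$

in the first quadrant. Hence $\mathcal H>0$ on the entire quarter circle $R=Y_1$. Since $\mathcal H(X,0)\le0$ for $0\le X\le a$, we have $Y_1>a$.

By (b), $\partial_X\mathcal H(X,0)$ is concave for $X\ge a$, and it is positive at $X=a$. Thus $\mathcal H(X,0)$ first rises and then falls. It is therefore positive on $(a,Y_1]$.

The orbit enters the first quadrant from $(a,0)$. There it obeys

$$
\frac{d}{d\tau}\frac{R^2}2=-\partial_\varphi\mathcal H\ge\frac{\sigma aY}2 .
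$$

It cannot meet the quarter circle or the segment $(a,Y_1]$, because $\mathcal H>0$ on both. After its departure, $Y$ is consequently bounded below as long as the orbit stays in the quadrant. Then $R^2$ increases at a rate bounded below, so the orbit must leave through $X=0$ in finite time.

Finally, (b) shows that $\mathcal H(0,Y)$ has at most one critical point with $Y>0$. This point is its maximum, where $\mathcal H>0$. Also $\mathcal H(0,0)<0$. Therefore $d\bar X/d\tau=-\partial_Y\mathcal H\ne0$ at every zero of $\bar X$. ∎

**Theorem 1 (lifetime).** *Let $\sigma_-<\sigma<\sigma_+$. Fix $K\ge1$ and a small $\zeta>0$. There are $\varepsilon_0,\Omega_0>0$ such that the following holds for $\Omega\le\Omega_0$ and $\Omega^K\le\varepsilon\le\varepsilon_0$. The pump is quantized, with one forward turn per cycle, up to the time*

$$
t=\frac{\tau_*-\zeta}{\kappa\gamma^2}.
$$

*At the last zero of $\delta$ before this time, $|m_q|\le C\zeta$, with $C$ independent of $\zeta$.*

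*Proof.* By Lemmas 1 and 2, $X$ stays above a positive constant during this interval. The path thus winds forward at a fixed distance from the origin, and Proposition 1 applies with $K+1$ in place of $K$.

The zeros of $\delta$ are $s_n=\pi/2+n\pi$, and $m(s_n)=-(-1)^nX(s_n)$. At the last of them, $X=O(\zeta+\varepsilon)$. Equation (9) transfers this bound to $m_q$. ∎

The coupling in Theorem 1 may be as small as any fixed power of $\Omega$.

### B. Negative charge pumping

The gap can close only at the times $s_n$. Between successive $s_n$, the amplitude $X$ moves by a step of order $\varepsilon$. It can therefore change sign without vanishing at any $s_n$. We now show that this is the typical behavior.

**Theorem 2 (quantized reversal).** *Let $\sigma_-<\sigma<\sigma_+$ and $\tau_f>0$. There are $\eta',\varepsilon_0,\Omega_0,C>0$ and a set $\mathcal E\subset(0,\varepsilon_0]$, independent of $\Omega$ and $L$, with the following properties.*

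*(a) The set $\mathcal E\cap[\varepsilon_1,2\varepsilon_1]$ has measure at most $C\varepsilon_1^2$ for every $\varepsilon_1>0$.*

*(b) Let $\Omega\le\Omega_0$, $\Omega^{\eta'}\le\varepsilon\le\varepsilon_0$ and $\varepsilon\notin\mathcal E$. Then the pump is quantized up to $s=\tau_f/\varepsilon$. Throughout this interval, for every even $L\ge1/\Omega$,*

$$
\left|\,Q(s)-\frac1{2\pi\varepsilon}\int_0^{\varepsilon s}{\rm sgn}\,\bar X(\tau)\,d\tau\,\right|\le C . \tag{20}
$$

*Proof.* Let $\mathcal E$ consist of those $\varepsilon$ for which $|X(s_n)|<\varepsilon^2$ at some $s_n\le(\tau_f+1)/\varepsilon$.

By Lemma 1, such an event requires $\varepsilon s_n$ to lie near one of the finitely many zeros of $\bar X$ in a bounded interval. These zeros are positive and simple. The second part of Lemma 1 then shows that $\partial_\varepsilon X(s_n)$ has a fixed sign there and magnitude at least $c/\varepsilon$.

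Each $n$ therefore excludes a subset of $[\varepsilon_1,2\varepsilon_1]$ of length $O(\varepsilon_1^3)$. There are $O(1/\varepsilon_1)$ relevant values of $n$, which proves (a).

Now let $\varepsilon\notin\mathcal E$, and let $s_n$ be the zero of $\delta$ nearest to $s\ge0$. Then

$$
|\delta(s)|\ge c|s-s_n|,\qquad |m(s)|\ge\varepsilon^2-C|s-s_n| .
$$

The path stays at distance at least $c\varepsilon^2$ from the origin. Proposition 1 therefore applies with $K=1$, provided $\eta'=\min(\eta/3,1/2)$.

Between $s_n$ and $s_{n+1}$, the path remains in one half-plane $\pm\delta>0$. It sweeps the angle $\frac\pi2[{\rm sgn}X(s_n)+{\rm sgn}X(s_{n+1})]$. Hence

$$
\mathcal P(s)=\frac12\sum_{s_n\le s}{\rm sgn}X(s_n)+O(1).
$$

The signs of $X(s_n)$ and $\bar X(\varepsilon s_n)$ can differ only if $\varepsilon s_n$ is within $O(\varepsilon)$ of a zero of $\bar X$. This happens for a bounded number of $n$. Replacing the sum by an integral and using Eq. (9) proves Eq. (20). ∎

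At exact resonance, the orbit is the convex curve $F=F(a,0)$, which is symmetric about both axes. Let $\mathcal A(e)$ be the area of the set $F\le e$. The period of the orbit is $d\mathcal A/de$, and the first reversal comes after a quarter period. In cycles, it occurs at

$$
N_*=\frac{\tau_*\,\omega}{2\pi\gamma^2},\qquad \tau_*=\frac14\frac{d\mathcal A}{de}\bigg|_{e=F(a,0)} . \tag{21}
$$

Further reversals occur at $3N_*,5N_*,\dots$, each up to $O(1)$ cycles. The pumped charge is a triangular wave between $N_*$ and $-N_*$. Over one period of this wave, the net charge is only $O(1)$.

The negative pumping seen in Ref. [9] was not quantized, because the electrons were excited across a closing gap. Theorem 2 shows that slower driving avoids these excitations, while the reversal persists.

## IV. Out of Resonance Condition

**Theorem 3 (stability).** *Fix $K\ge1$ and any $\tau_f>0$. Suppose that one of the following holds:*

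*(a) $\sigma$ is fixed and lies outside $[\sigma_-,\sigma_+]$;*

*(b) $\kappa$ is fixed and is not an odd integer.*

*Then there are $\Lambda_0,\Omega_0>0$ such that, for $\Omega\le\Omega_0$ and $\Omega^K\le\Lambda\le\Lambda_0$, the pump is quantized with one forward turn per cycle up to $s=\tau_f/\Lambda$.*

*Proof.* In case (a), Lemmas 1 and 2 keep $X$ above a positive constant, and Proposition 1 applies.

In case (b), put $\alpha=(w'+i\kappa w)e^{-i\kappa s}$. Then $|w|\le|\alpha|/\kappa$ and $\alpha(0)=O(\Lambda)$. For $s\ge0$,

$$
\alpha'=\kappa^2\Lambda\,W_m(\delta,m)\,e^{-i\kappa s}.
$$

The unperturbed force $W_m(\delta,m_0)$ changes sign under $s\to s+\pi$. Its integrals against $e^{-i\kappa s}$ over successive half-cycles thus form a geometric sequence with ratio $-e^{-i\pi\kappa}$. This ratio has modulus one and differs from one, so the partial sums are bounded.

By Eq. (3), replacing $m_0$ by $m$ changes the force by at most $C(1+|\ln|\delta||)|\alpha|$. Gronwall's inequality gives $w=O(\Lambda)$ for $\Lambda s\le\tau_f$. The path stays close to the uncoupled one, and Proposition 1 applies again. ∎

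## V. Stability Diagram

Theorems 1–3 determine the diagram near $\omega=\Omega$ on the time scale $\gamma^{-2}$, apart from the two boundary values of $\sigma$. At weak coupling, the critical coupling is

$$
\gamma_c^2=\frac{\omega^2-\Omega^2}{\sigma_\pm\,\omega}, \tag{22}
$$

with $\sigma_+$ for $\Omega<\omega$ and $\sigma_-$ for $\Omega>\omega$. It vanishes as the square root of the detuning.

In terms of the pump period $T=2\pi/\Omega$, the unstable window is, to leading order,

$$
\frac{\pi\sigma_-\gamma^2}{\omega^2}<T-\frac{2\pi}\omega<\frac{\pi\sigma_+\gamma^2}{\omega^2}.
$$

Forward pumping is stable on both sides of this window. This establishes, for quantum phonons, the re-entrance observed in Ref. [9] and gives its width.

For orientation only, a coarse quadrature by hand at $A=3/4$ and $a=3/2$ gives $\tau_*(0)\approx6$, $\sigma_-\approx-0.6$ and $\sigma_+\approx0.26$. At $\omega=0.1$, Eq. (21) then gives about forty forward cycles for $\gamma=0.05$ and about four for $\gamma=0.15$. Reference [9] reports a late breakdown within fifty cycles in the first case and an early reversal in the second. For $T=90$, Eq. (22) gives $\gamma_c\approx0.45$, compared with about $0.5$ in its Erratum. These parameters are not covered by our asymptotic bounds, and the comparison plays no role in the proofs.

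## VI. Conclusions

We have derived the resonant breakdown of forward Thouless pumping from the fully quantum Rice-Mele-Holstein Hamiltonian, uniformly in the chain length. A single function, the cycle-averaged ground-state energy, fixes both the boundaries of the resonance and the lifetime inside it. For slow enough driving, the phonons reverse the pump without destroying its quantization.

Several limitations remain. The exponent $\eta'$ is positive but has not been optimized. For $\varepsilon<\Omega^{\eta'}$, we prove quantization until the gap nearly closes, but make no claim about the charge afterward. A heuristic Landau-Zener estimate places the crossover to non-quantized reversal at $\varepsilon\sim\Omega^{1/2}$.

Our results cover any fixed multiple of the time $\gamma^{-2}$, and they do not exclude heating at much later times. Sudden quenches of the coupling and the higher resonances $\omega=3\Omega,5\Omega,\dots$ are also left open. Proposition 1 applies at those resonances and reduces them to Eq. (8) for as long as the effective gap satisfies its hypothesis.
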